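\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Stationary Calibrations and $\Gamma$-Convergence]{Stationary Calibrations and $\Gamma$-Convergence of Phase Transition Energies in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morfe's theorem that the Van der Waals-Cahn-Hilliard energy built from a stationary ergodic Finsler metric $\Gamma$-converges almost surely to a deterministic anisotropic perimeter. We define the surface tension by a convex minimization problem on the probability space. Near minimizers give recovery sequences, and the dual problem gives calibrations that prove the lower bound. The only result needed from ergodic theory is the additive ergodic theorem. No finite-volume cell problem, fundamental estimate, blow-up, or integral representation theorem is used.
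\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns the sharp interface limit of the random energy
\begin{equation*}
\F^{\omega}(u)=\int_{\R^{d}}\left(\frac12\varphi^{\omega}(x,Du(x))^{2}+W(u(x))\right)dx .
\end{equation*}
The phase field $u$ ranges over $[-1,1]$, the potential $W$ vanishes at the pure phases $\pm1$, and the stationary ergodic metric $\varphi^{\omega}$ describes the medium.

In a homogeneous medium, the rescaled energy $\Gamma$-converges to a perimeter functional, as was shown by Modica and Mortola \cite{MM,Modica}. Ansini, Braides, and Chiad\`o Piat \cite{ABC} treated periodic media. The stationary ergodic case is due to Morfe \cite{Morfe}, and Marziani \cite{Marziani} later covered a wider class of integrands. Our purpose is to give a simpler proof of Morfe's theorem.

The difficulty is that the energy concentrates near a hypersurface, while ergodicity controls averages over volumes. Like the papers \cite{ACR,CDSZ} on related models, \cite{Morfe} and \cite{Marziani} meet it by applying the sub-additive ergodic theorem along a hyperplane to a minimal energy with planar boundary data. The limit must then be shown to be invariant under normal translations, and the convergence must be extended to cubes of every center and orientation. The passage from planes to general interfaces rests on the fundamental estimate, compactness for $\Gamma$-convergence, and an integral representation theorem. Recent work on other scaling regimes \cite{MW,CFG} also goes through planar cell problems.

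We avoid all of these steps by replacing a single interface with a one-parameter family of interfaces that sweeps out a volume. The graphs of the corresponding phase fields are the level sets of one function on $\R^{d}\times[-1,1]$. The total energy of the family is a volume integral, so the additive ergodic theorem applies to it, and it is convex in the level set function. Convexity lets us glue with a partition of unity, which proves the upper bound. It also provides a dual problem, whose solutions prove the lower bound by an integration by parts.

Each of these devices has a history. Convexification by adding a variable, and the associated calibrations, are developed by Alberti, Bouchitt\'e, and Dal Maso \cite{ABD} and by Bouchitt\'e and Fragal\`a \cite{BF}. Bouchitt\'e and Phan \cite{BP} apply them to the sharp interface limit in homogeneous media. Chambolle and Thouroude \cite{CT} homogenize periodic perimeters through a convex cell problem and the coarea formula, and periodic calibrations are studied further in \cite{CGN}. Our formula for the surface tension is a stationary version, written for the inverse of the profile, of the variational principle that Morfe found for periodic media in \cite{Morfe2}. Duality on the probability space is classical for convex bulk energies \cite{JKO}, and Kosygina, Rezakhanlou, and Varadhan \cite{KRV} use a minimax argument to homogenize Hamilton-Jacobi-Bellman equations. What we add is the construction of stationary calibrations for $\F^{\omega}$ and the resulting direct proof of almost sure $\Gamma$-convergence.

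\subsection{Assumptions}
The hypotheses are those of \cite{Morfe}. Let $d\geq1$ and $I=[-1,1]$. The group $\R^{d}$ acts on a probability space $(\Omega,\mathscr B,\mathbb P)$ by measure preserving maps $\tau_{x}$, and $(x,\omega)\mapsto\tau_{x}\omega$ is measurable for the product of the Lebesgue $\sigma$-algebra and $\mathscr B$. We write $\Sigma$ for the family of events $B$ with $\tau_{x}^{-1}(B)=B$ for every $x$. The action is ergodic, meaning that every event in $\Sigma$ has probability zero or one.

For each $\omega$, we are given a convex, positively one-homogeneous function $\Phi^{\omega}$ on $\R^{d}$, not necessarily even. It depends measurably on $\omega$, and there are constants $0<\lambda\leq\Lambda$ with
\begin{equation*}
\sqrt{\lambda}\,\|p\|\leq\Phi^{\omega}(p)\leq\sqrt{\Lambda}\,\|p\| .
\end{equation*}
In particular, $\Phi^{\omega}$ is $\sqrt\Lambda$-Lipschitz. The metric is $\varphi^{\omega}(x,p)=\Phi^{\tau_{x}\omega}(p)$. The potential $W:I\to[0,\infty)$ is continuous and vanishes exactly at $\pm1$.

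\subsection{Main results}
For $\epsilon>0$, a bounded open set $A$, and $u\in H^{1}(A;I)$, put
\begin{equation*}
e^{\omega}_{\epsilon}(u)=\frac{\epsilon}{2}\varphi^{\omega}(x/\epsilon,Du)^{2}+\frac1\epsilon W(u),
\qquad
\F^{\omega}_{\epsilon}(u;A)=\int_{A}e^{\omega}_{\epsilon}(u)\,dx .
\end{equation*}
The limit energy with surface tension $\tilde\varphi$ is
\begin{equation*}
\mathscr E(u;A)=\int_{A\cap\partial^{*}\{u=1\}}\tilde\varphi(\nu_{\{u=1\}})\,d\mathcal H^{d-1}
\quad\text{if } u\in BV(A;\{-1,1\}),
\end{equation*}
and $\mathscr E(u;A)=\infty$ for all other $u$. The following is \cite[Theorem 1]{Morfe}.

\begin{theorem}\label{T: main}
There exist a deterministic, convex, positively one-homogeneous function $\tilde\varphi$ on $\R^{d}$, positive away from the origin, and an event $\hat\Omega\in\Sigma$ of probability one such that the following statements hold for every $\omega\in\hat\Omega$ and every bounded open Lipschitz set $A\subseteq\R^{d}$.
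\begin{itemize}
\item[(i)] Every family $(u_{\epsilon})\subseteq H^{1}(A;I)$ with $\sup_{\epsilon}\F^{\omega}_{\epsilon}(u_{\epsilon};A)<\infty$ is relatively compact in $L^{1}(A)$. Its limit points as $\epsilon\to0^{+}$ belong to $BV(A;\{-1,1\})$.
\item[(ii)] Whenever $(u_{\epsilon})\subseteq H^{1}(A;I)$ converges to $u$ in $L^{1}(A)$,
\begin{equation*}
\mathscr E(u;A)\leq\liminf_{\epsilon\to0^{+}}\F^{\omega}_{\epsilon}(u_{\epsilon};A).
\end{equation*}
\item[(iii)] Every $u\in L^{1}(A;I)$ is the $L^{1}(A)$ limit of a family $(u_{\epsilon})\subseteq H^{1}(A;I)$ with
\begin{equation*}
\limsup_{\epsilon\to0^{+}}\F^{\omega}_{\epsilon}(u_{\epsilon};A)\leq\mathscr E(u;A).
\end{equation*}
\end{itemize}
\end{theorem}

We now write down $\tilde\varphi$.

\begin{definition}
A profile is a measurable function $\psi:\Omega\times I\to\R$ such that $(x,t)\mapsto\psi(\tau_{x}\omega,t)$ is $C^{1}$ on $\R^{d}\times I$ for every $\omega$, the functions $\psi$, $D\psi$, and $\partial_{t}\psi$ are bounded on $\Omega\times I$, and $\inf_{\Omega\times I}\partial_{t}\psi>0$. Here $D\psi(\omega,t)$ is the gradient of $x\mapsto\psi(\tau_{x}\omega,t)$ at $x=0$.
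\end{definition}

The set $\mathscr P$ of profiles contains $\psi(\omega,t)=t$ and is closed under sums and positive multiples. We define
\begin{equation}\label{E: tension}
\tilde\varphi(p)=\inf_{\psi\in\mathscr P}\mathcal J(p,\psi),
\qquad
\mathcal J(p,\psi)=\E\int_{I}\left(\frac{\Phi^{\omega}(p-D\psi)^{2}}{2\,\partial_{t}\psi}+W(t)\,\partial_{t}\psi\right)dt .
\end{equation}
To interpret this formula, think of the equation $\langle p,x\rangle-\psi(\tau_{x}\omega,u^{s}(x))=s$ as defining a transition layer $u^{s}$ near the plane $\{\langle p,x\rangle=s\}$. Then $\mathcal J(p,\psi)$ is the mean energy density of $u^{s}$, integrated over $s$. The next theorem makes this precise, with a general function $g$ in place of $\langle p,x\rangle$.

\begin{theorem}\label{T: layers}
There is an event $\Omega_{+}\in\Sigma$ of probability one with the following property. Let $\omega\in\Omega_{+}$, let $A$ be bounded and open, and let $g\in C^{1}(\R^{d})$ and $\gamma>0$. Then there are a constant $M$ and functions $u^{s}_{\epsilon}\in H^{1}(A;I)$, defined for $s\in\R$ and $\epsilon>0$ and continuous in $(s,x)$, such that $u^{s}_{\epsilon}=\operatorname{sign}(g-s)$ wherever $|g-s|>M\epsilon$, and
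\begin{equation*}
\limsup_{\epsilon\to0^{+}}\int_{\R}\F^{\omega}_{\epsilon}(u^{s}_{\epsilon};A)\,ds\leq\int_{A}\tilde\varphi(Dg)\,dx+\gamma .
\end{equation*}
\end{theorem}

For the lower bound, we attach a calibration to each point of the Wulff shape
\begin{equation*}
K=\{\xi\in\R^{d}\mid\langle\xi,p\rangle\leq\tilde\varphi(p)\text{ for all }p\in\R^{d}\}.
\end{equation*}

\begin{theorem}\label{T: calibration}
For each $\xi\in K$, there are a field $\sigma\in L^{2}(\Omega\times I;\R^{d})$ and an event $\Omega_{\xi}\in\Sigma$ of probability one such that $V(\omega,t)=\int_{-1}^{t}\sigma(\omega,r)\,dr$ satisfies $\E V(\cdot,1)=\xi$ and
\begin{equation}\label{E: calibration}
-\int_{A}\langle V(\tau_{x/\epsilon}\omega,u(x)),D\eta(x)\rangle\,dx\leq\int_{A}\eta\,e^{\omega}_{\epsilon}(u)\,dx
\end{equation}
for all $\omega\in\Omega_{\xi}$, $\epsilon>0$, bounded open $A$, $u\in H^{1}(A;I)$, and $0\leq\eta\in C^{1}_{c}(A)$.
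\end{theorem}

In a homogeneous medium, $V$ can be taken to be a constant vector times a primitive of $\sqrt{2W}$, and \eqref{E: calibration} is the usual Modica-Mortola inequality. As in that case, it holds for each $\epsilon$ with no error term.

\begin{remark}
Since $\Gamma$-limits are unique, \eqref{E: tension} is a formula for the surface tension of \cite{Morfe}. The finite-volume limits in \cite[Theorems 2 and 3]{Morfe} are steps of the original proof, and we neither use nor reprove them. Our argument depends on $u$ being scalar and on convexity in $Du$, so it does not cover the non-convex integrands allowed in \cite{Marziani}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{S: notation} fixes notation. Theorem \ref{T: layers} is proved in Section \ref{S: tension} and Theorem \ref{T: calibration} in Section \ref{S: calibrations}. Section \ref{S: gamma} deduces Theorem \ref{T: main} from them. Appendix \ref{A: ergodic} states the ergodic theorem in the form we use.

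\section{Notations}\label{S: notation}

\subsection{Geometric measure theory}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $|A|$ for the volume of $A$. A set $E$ of finite perimeter has reduced boundary $\partial^{*}E$ and inner normal $\nu_{E}$. Thus $D1_{E}=\nu_{E}|D1_{E}|$, and $|D1_{E}|$ is the restriction of $\mathcal H^{d-1}$ to $\partial^{*}E$. To work with the outer normal, replace $\tilde\varphi(p)$ by $\tilde\varphi(-p)$.

\subsection{Convex functions}
For $a,p\in\R^{d}$ and $m>0$, let
\begin{align*}
h(\omega,t,p,m)&=\frac{\Phi^{\omega}(p)^{2}}{2m}+mW(t),\\
H(\omega,t,a)&=\sup_{p\in\R^{d}}\left\{\langle a,p\rangle-\tfrac12\Phi^{\omega}(p)^{2}-W(t)\right\}.
\end{align*}
The function $H$ is jointly measurable and convex in $a$, and
\begin{equation}\label{E: H bounds}
\frac{\|a\|^{2}}{2\Lambda}-\max W\leq H(\omega,t,a)\leq\frac{\|a\|^{2}}{2\lambda}.
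\end{equation}
Since $\frac12(\Phi^{\omega})^{2}$ is convex, it equals its double Legendre transform. Evaluating this identity at $p/m$ gives
\begin{equation}\label{E: legendre}
h(\omega,t,p,m)=\sup_{a\in\mathbb Q^{d}}\left\{\langle a,p\rangle-mH(\omega,t,a)\right\}.
\end{equation}
Hence $h$ is \emph{sublinear} in $(p,m)$, that is, convex and positively one-homogeneous.

\subsection{Typical points}
We call $\omega$ \emph{typical} for $f\in L^{2}(\Omega)$ if the functions $x\mapsto f(\tau_{x/\epsilon}\omega)$ converge to $\E f$ weakly in $L^{2}_{\mathrm{loc}}(\R^{d})$ as $\epsilon\to0^{+}$. Given countably many $f$, the ergodic theorem (Theorem \ref{T: ergodic}) provides an event in $\Sigma$ of probability one whose points are typical for all of them.

\section{Surface Tension}\label{S: tension}

\subsection{Basic properties}
Set $G(t)=\int_{-1}^{t}\sqrt{2W(r)}\,dr$ and $c_{W}=G(1)>0$.

\begin{prop}\label{P: basic}
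The function $\tilde\varphi$ is finite and sublinear, and $\tilde\varphi(p)\geq\sqrt\lambda\,c_{W}\|p\|$. Consequently, $\tilde\varphi$ is Lipschitz and $\tilde\varphi(p)=\sup_{\xi\in K}\langle\xi,p\rangle$.
\end{prop}

\begin{proof}
The functional $\mathcal J$ is finite, nonnegative, and sublinear on the cone $\R^{d}\times\mathscr P$. These properties pass to the infimum over $\psi$. Since $\E\psi(\tau_{x}\omega,t)$ does not depend on $x$, differentiation gives $\E D\psi(\cdot,t)=0$. By Young's and Jensen's inequalities,
\begin{equation*}
\mathcal J(p,\psi)\geq\sqrt\lambda\int_{I}\sqrt{2W(t)}\;\E\|p-D\psi(\cdot,t)\|\,dt\geq\sqrt\lambda\,c_{W}\|p\| .
\end{equation*}
The last two claims hold for every finite sublinear function on $\R^{d}$.
\end{proof}

\subsection{Families of transition layers}
We glue nearly optimal profiles and take level sets.

\begin{proof}[Proof of Theorem \ref{T: layers}]
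For each $p\in\mathbb Q^{d}$ and rational $\delta>0$, fix a profile $\psi_{p,\delta}$ such that the bounded random variable
\begin{equation*}
j_{p,\delta}(\omega)=\int_{I}h(\omega,t,p-D\psi_{p,\delta},\partial_{t}\psi_{p,\delta})\,dt
\end{equation*}
has mean at most $\tilde\varphi(p)+\delta$. Let $\Omega_{+}\in\Sigma$ be an event of probability one whose points are typical for every $j_{p,\delta}$.

Fix $\omega\in\Omega_{+}$, $A$, $g$, and a rational $\delta>0$. Choose finitely many $\theta_{i}\in C^{\infty}_{c}(\R^{d};[0,1])$ and $p_{i}\in\mathbb Q^{d}$ such that $\sum_{i}\theta_{i}=1$ on $A$ and $\|Dg-p_{i}\|\leq\delta$ on the support of $\theta_{i}$. Write $\psi_{i}=\psi_{p_{i},\delta}$ and $j_{i}=j_{p_{i},\delta}$, and define on $\R^{d}\times I$
\begin{equation*}
w(x,t)=g(x)-\epsilon\Big(\delta t+\sum_{i}\theta_{i}(x)\psi_{i}(\tau_{x/\epsilon}\omega,t)\Big),
\qquad m=-\epsilon^{-1}\partial_{t}w .
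\end{equation*}
Then $w$ is $C^{1}$, $m\geq\delta$, and $|w-g|\leq M\epsilon$ with $M$ independent of $\epsilon$.

\textbf{Step 1:} level sets. Set $u^{s}_{\epsilon}(x)=1$ if $s\leq w(x,1)$ and $u^{s}_{\epsilon}(x)=-1$ if $s\geq w(x,-1)$. Otherwise, let $u^{s}_{\epsilon}(x)$ be the unique $t\in(-1,1)$ with $w(x,t)=s$. Clearly $u^{s}_{\epsilon}=\operatorname{sign}(g-s)$ where $|g-s|>M\epsilon$. Since $\partial_{t}w\leq-\epsilon\delta$,
\begin{equation*}
\epsilon\delta\,|u^{s}_{\epsilon}(x)-u^{s'}_{\epsilon}(x')|\leq|s-s'|+\max_{t\in I}|w(x,t)-w(x',t)| ,
\end{equation*}
so $u^{s}_{\epsilon}(x)$ is locally Lipschitz on $\R\times\R^{d}$.

The energy density of $u^{s}_{\epsilon}$ vanishes almost everywhere on $\{|u^{s}_{\epsilon}|=1\}$. Elsewhere, the implicit function theorem gives $Du^{s}_{\epsilon}=D_{x}w/(\epsilon m)$, evaluated at $t=u^{s}_{\epsilon}(x)$. For fixed $x$, we substitute $s=w(x,t)$, so that $|ds|=\epsilon m\,dt$. This yields
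\begin{equation}\label{E: coarea}
\int_{\R}\F^{\omega}_{\epsilon}(u^{s}_{\epsilon};A)\,ds=\int_{A}\int_{I}h(\tau_{x/\epsilon}\omega,t,D_{x}w,m)\,dt\,dx .
\end{equation}

\textbf{Step 2:} averaging. On $A\times I$, with the profiles evaluated at $(\tau_{x/\epsilon}\omega,t)$,
\begin{equation*}
(D_{x}w,m)=\sum_{i}\theta_{i}\,(p_{i}-D\psi_{i},\partial_{t}\psi_{i})+(R,\delta),
\qquad
R=\sum_{i}\big(\theta_{i}(Dg-p_{i})-\epsilon\psi_{i}D\theta_{i}\big).
\end{equation*}
For small $\epsilon$, we have $\|R\|\leq2\delta$, and so $h(\cdot,\cdot,R,\delta)\leq C\delta$ with $C=2\Lambda+\max W$. By the sublinearity of $h$, the right side of \eqref{E: coarea} is then at most
\begin{equation*}
\sum_{i}\int_{A}\theta_{i}(x)\,j_{i}(\tau_{x/\epsilon}\omega)\,dx+C\delta|A| .
\end{equation*}
Since $\omega$ is typical for each $j_{i}$, this converges as $\epsilon\to0^{+}$ to
\begin{equation*}
\sum_{i}\E j_{i}\int_{A}\theta_{i}\,dx+C\delta|A|\leq\int_{A}\tilde\varphi(Dg)\,dx+(\operatorname{Lip}\tilde\varphi+1+C)\,\delta|A| .
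\end{equation*}
It remains to take $\delta$ so small that the last term is at most $\gamma$.
\end{proof}

\section{Stationary Calibrations}\label{S: calibrations}

Throughout this section, $\xi\in K$ is fixed.

\subsection{The dual problem}
We find $\sigma$ by the standard separation argument behind the minimax theorem (cf.\ \cite{Fan}).

\begin{prop}\label{P: dual}
There is a $\sigma\in L^{2}(\Omega\times I;\R^{d})$ such that $\E\int_{I}\sigma\,dt=\xi$ and
\begin{equation}\label{E: dual}
\E\int_{I}\big(\langle\sigma,D\psi\rangle+H(\omega,t,\sigma)\,\partial_{t}\psi\big)\,dt\leq0\quad\text{for all }\psi\in\mathscr P .
\end{equation}
\end{prop}

\begin{proof}
For $\sigma\in L^{2}(\Omega\times I;\R^{d})$ and $z=(p,\psi)\in\R^{d}\times\mathscr P$, put
\begin{equation*}
L(\sigma,z)=\E\int_{I}\big(\langle\sigma,p-D\psi\rangle-H(\omega,t,\sigma)\,\partial_{t}\psi\big)\,dt-\langle\xi,p\rangle .
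\end{equation*}
This is finite by \eqref{E: H bounds}, linear in $z$, and concave in $\sigma$. Given $z$, let $\sigma_{n}(\omega,t)$ be the first maximizer of the integrand among the first $n$ points of an enumeration of $\mathbb Q^{d}$. By \eqref{E: legendre}, monotone convergence, and the definition of $K$,
\begin{equation}\label{E: sup}
\sup_{\sigma}L(\sigma,z)\geq\lim_{n\to\infty}L(\sigma_{n},z)=\mathcal J(p,\psi)-\langle\xi,p\rangle\geq0 .
\end{equation}

For $\delta>0$, consider the convex set $S(z,\delta)=\{\sigma\mid L(\sigma,z)\geq-\delta\}$. It is closed in $L^{2}$ by Fatou's lemma. It is bounded by \eqref{E: H bounds}, because $\inf\partial_{t}\psi>0$. Hence it is weakly compact.

These sets have the finite intersection property. If not, there are $z_{1},\dots,z_{n}$ and $\delta>0$ with $\bigcap_{i}S(z_{i},\delta)=\emptyset$. This means that the nonempty convex set
\begin{equation*}
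\{y\in\R^{n}\mid\text{there is a }\sigma\text{ with }y_{i}\leq L(\sigma,z_{i})\text{ for all }i\}
\end{equation*}
is disjoint from $[-\delta,\infty)^{n}$. A separating hyperplane gives weights $\alpha_{i}\geq0$ with sum one such that
\begin{equation*}
L\Big(\sigma,\sum_{i}\alpha_{i}z_{i}\Big)=\sum_{i}\alpha_{i}L(\sigma,z_{i})\leq-\delta\quad\text{for all }\sigma ,
\end{equation*}
contrary to \eqref{E: sup}.

Therefore some $\sigma$ lies in every $S(z,\delta)$, that is, $L(\sigma,z)\geq0$ for all $z$. An affine function of $p$ that is bounded below is constant, so $\E\int_{I}\sigma\,dt=\xi$. Taking $p=0$ gives \eqref{E: dual}.
\end{proof}

\subsection{Passage to physical space}
Fix a measurable representative of $\sigma$ such that $\sigma(\omega,\cdot)\in L^{2}(I;\R^{d})$ for every $\omega$. The function $b(\omega,t)=H(\omega,t,\sigma(\omega,t))$ is integrable by \eqref{E: H bounds}. By Fubini's theorem, the realizations $\sigma^{\omega}(y,t)=\sigma(\tau_{y}\omega,t)$ and $b^{\omega}(y,t)=b(\tau_{y}\omega,t)$ are almost surely in $L^{1}_{\mathrm{loc}}(\R^{d}\times I)$.

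Let $\mathscr Z$ be the set of compactly supported $\zeta\in C^{1}(\R^{d}\times I)$ with $\partial_{t}\zeta\geq0$. These functions need not vanish at $t=\pm1$.

\begin{lemma}\label{L: transfer}
There is an event $\Omega_{\xi}\in\Sigma$ of probability one on which $\sigma^{\omega}$ and $b^{\omega}$ are locally integrable and
\begin{equation}\label{E: transfer}
T^{\omega}(\zeta):=\int_{\R^{d}}\int_{I}\big(\langle\sigma^{\omega},D_{y}\zeta\rangle+b^{\omega}\partial_{t}\zeta\big)\,dt\,dy\leq0\quad\text{for all }\zeta\in\mathscr Z .
\end{equation}
\end{lemma}

\begin{proof}
Given $\zeta\in\mathscr Z$ and $B\in\mathscr B$, let $\psi(\omega,t)=\int_{\R^{d}}\zeta(y,t)1_{B}(\tau_{-y}\omega)\,dy$. Then
\begin{equation*}
\psi(\tau_{x}\omega,t)=\int_{\R^{d}}\zeta(x+y,t)1_{B}(\tau_{-y}\omega)\,dy ,
\end{equation*}
so derivatives fall on $\zeta$, and $\psi+\delta t$ is a profile for every $\delta>0$. Letting $\delta\to0^{+}$ shows that $\psi$ satisfies the inequality in \eqref{E: dual}. By Fubini's theorem and the measure preserving substitution $\omega\mapsto\tau_{y}\omega$, that inequality reads $\E[1_{B}(\omega)T^{\omega}(\zeta)]\leq0$. As $B$ is arbitrary, $T^{\omega}(\zeta)\leq0$ almost surely.

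Let $\Omega_{\xi}$ be the set of all $\omega$ for which $\sigma^{\omega}$ and $b^{\omega}$ are locally integrable and \eqref{E: transfer} holds. The elements of $\mathscr Z$ supported in $\{\|y\|\leq n\}$ form a separable set in the $C^{1}$ norm, so \eqref{E: transfer} only needs to be checked for countably many $\zeta$. Thus $\Omega_{\xi}$ is an event of probability one. It lies in $\Sigma$ because $\mathscr Z$ is invariant under translations in $y$.
\end{proof}

We now test \eqref{E: transfer} with a smoothed indicator function of the subgraph of $u$.

\begin{proof}[Proof of Theorem \ref{T: calibration}]
Proposition \ref{P: dual} gives $\E V(\cdot,1)=\xi$. By the substitution $x=\epsilon y$, it suffices to prove \eqref{E: calibration} for $\epsilon=1$. Fix $\omega\in\Omega_{\xi}$ and $\eta$.

Suppose first that $u\in C^{1}(A;I)$. Let $\chi_{\delta}$ be a smooth nondecreasing function equal to $-1$ on $(-\infty,-\delta]$ and to $0$ on $[\delta,\infty)$. Then $\zeta(y,t)=\eta(y)\chi_{\delta}(t-u(y))$ belongs to $\mathscr Z$. By \eqref{E: transfer} and then the definition of $H$,
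\begin{align*}
\int_{A}\int_{I}\chi_{\delta}(t-u)\langle\sigma^{\omega},D\eta\rangle\,dt\,dy
&\leq\int_{A}\int_{I}\eta\,\chi_{\delta}'(t-u)\big(\langle\sigma^{\omega},Du\rangle-b^{\omega}\big)\,dt\,dy\\
&\leq\int_{A}\int_{I}\eta\,\chi_{\delta}'(t-u)\Big(\tfrac12\varphi^{\omega}(y,Du)^{2}+W(t)\Big)\,dt\,dy\\
&\leq\int_{A}\eta\,\Big(\tfrac12\varphi^{\omega}(y,Du)^{2}+\max_{t\in I,\,|t-u|\leq\delta}W(t)\Big)\,dy .
\end{align*}
As $\delta\to0^{+}$, the left side tends to $-\int_{A}\langle V(\tau_{y}\omega,u),D\eta\rangle\,dy$ and the last line tends to $\int_{A}\eta\,e^{\omega}_{1}(u)\,dy$. This is \eqref{E: calibration}.

For general $u\in H^{1}(A;I)$, extend $u$ by zero and mollify. The approximations take values in $I$ and converge to $u$, almost everywhere and in $H^{1}$, near the support of $\eta$. The right side of \eqref{E: calibration} passes to the limit because $\varphi^{\omega}(y,\cdot)$ is uniformly Lipschitz and $W$ is continuous. The left side does so by dominated convergence, since $V(\tau_{y}\omega,\cdot)$ is continuous and bounded by the locally integrable function $\int_{I}\|\sigma^{\omega}(y,t)\|\,dt$.
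\end{proof}

\section{$\Gamma$-convergence}\label{S: gamma}

\begin{proof}[Proof of Theorem \ref{T: main}]
The stated properties of $\tilde\varphi$ are in Proposition \ref{P: basic}. Let $K_{0}$ be a countable dense subset of $K$. For each $\xi\in K_{0}$, take $\sigma_{\xi}$, $V_{\xi}$, and $\Omega_{\xi}$ from Theorem \ref{T: calibration}, and put $N_{\xi}(\omega)=\|\sigma_{\xi}(\omega,\cdot)\|_{L^{2}(I)}$. Then $N_{\xi}\in L^{2}(\Omega)$ and
\begin{equation}\label{E: holder}
\|V_{\xi}(\omega,t)-V_{\xi}(\omega,t')\|\leq N_{\xi}(\omega)\,|t-t'|^{1/2}.
\end{equation}
Choose an event $\hat\Omega\in\Sigma$ of probability one, contained in $\Omega_{+}\cap\bigcap_{\xi\in K_{0}}\Omega_{\xi}$, whose points are typical for $N_{\xi}$ and the components of $V_{\xi}(\cdot,1)$ for all $\xi\in K_{0}$. This choice does not involve $A$. Now fix $\omega\in\hat\Omega$ and a bounded open Lipschitz set $A$.

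\textbf{Step 1:} compactness. This is the classical argument of \cite{Modica}. By Young's inequality,
\begin{equation*}
\sqrt\lambda\int_{A}\|D(G\circ u_{\epsilon})\|\,dx\leq\F^{\omega}_{\epsilon}(u_{\epsilon};A).
\end{equation*}
Thus $(G\circ u_{\epsilon})$ is bounded in $BV(A)$ and relatively compact in $L^{1}(A)$. Since $G^{-1}$ is bounded and continuous, $(u_{\epsilon})$ is relatively compact as well. If $u$ is a limit point as $\epsilon\to0^{+}$, then $W(u)=0$ almost everywhere, because $\int_{A}W(u_{\epsilon})\,dx\leq\epsilon\F^{\omega}_{\epsilon}(u_{\epsilon};A)$. So $u$ takes the values $\pm1$, and $c_{W}1_{\{u=1\}}=G\circ u\in BV(A)$. This proves (i).

\textbf{Step 2:} lower bound. We may assume that the lower limit in (ii) is finite, and we pass to a sequence $\epsilon\to0^{+}$ that attains it. By Step 1, $u\in BV(A;\{-1,1\})$. Let $E=\{u=1\}$. Along a further subsequence, the measures $e^{\omega}_{\epsilon}(u_{\epsilon})\,dx$ converge weakly-$*$ in $A$ to a measure $\mu$, and $\mu(A)\leq\lim\F^{\omega}_{\epsilon}(u_{\epsilon};A)$.

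Fix $\xi\in K_{0}$. By \eqref{E: holder} and the Cauchy-Schwarz inequality,
\begin{equation*}
\int_{A}\|V_{\xi}(\tau_{x/\epsilon}\omega,u_{\epsilon})-V_{\xi}(\tau_{x/\epsilon}\omega,u)\|\,dx
\leq\|N_{\xi}(\tau_{\cdot/\epsilon}\omega)\|_{L^{2}(A)}\,\|u_{\epsilon}-u\|_{L^{1}(A)}^{1/2}.
\end{equation*}
This tends to zero, since a weakly convergent sequence is bounded. Moreover, $V_{\xi}(\cdot,-1)=0$, so
\begin{equation*}
V_{\xi}(\tau_{x/\epsilon}\omega,u(x))=1_{E}(x)V_{\xi}(\tau_{x/\epsilon}\omega,1)\rightharpoonup1_{E}(x)\,\xi\quad\text{in }L^{2}(A).
\end{equation*}
We apply \eqref{E: calibration} to $u_{\epsilon}$ and pass to the limit. For all $0\leq\eta\in C^{1}_{c}(A)$, this gives
\begin{equation*}
\int_{A}\eta\,d\mu\geq-\int_{E}\langle\xi,D\eta\rangle\,dx=\int_{A}\eta\,\langle\xi,\nu_{E}\rangle\,d|D1_{E}| .
\end{equation*}
Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $|D1_{E}|$. We have shown that $f\geq\langle\xi,\nu_{E}\rangle$ holds $|D1_{E}|$-almost everywhere. Taking the supremum over the countable set $K_{0}$ gives $f\geq\tilde\varphi(\nu_{E})$, by Proposition \ref{P: basic}. Hence $\mu(A)\geq\mathscr E(u;A)$, which proves (ii).

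\textbf{Step 3:} upper bound. If $\mathscr E(u;A)=\infty$, mollifications of $u$ will do. Otherwise, $E=\{u=1\}$ has finite perimeter in $A$. Since $A$ is Lipschitz, $1_{E}$ has an extension $v\in BV(\R^{d})$ with $|Dv|(\partial A)=0$; see \cite[Definition 3.20 and Proposition 3.21]{AFP}. Let $g_{r}=\rho_{r}*v$, where $\rho_{r}$ is a standard mollifier of radius $r$. Jensen's inequality bounds $\tilde\varphi(Dg_{r})$ by the convolution of $\rho_{r}$ with the measure $\tilde\varphi\big(\frac{dDv}{d|Dv|}\big)|Dv|$, and this measure gives mass $\mathscr E(u;A)$ to $\overline A$. Therefore
\begin{equation}\label{E: smooth}
\lim_{r\to0^{+}}\|g_{r}-1_{E}\|_{L^{1}(A)}=0,
\qquad
\limsup_{r\to0^{+}}\int_{A}\tilde\varphi(Dg_{r})\,dx\leq\mathscr E(u;A).
\end{equation}

Apply Theorem \ref{T: layers} to $g_{r}$ and some $\gamma>0$. For $s\in(0,1)$, we have $u=\operatorname{sign}(1_{E}-s)$. So, for fixed $x$, the set of $s\in(0,1)$ with $u^{s}_{\epsilon}(x)\neq u(x)$ has measure at most $|g_{r}(x)-1_{E}(x)|+M\epsilon$. It follows that
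\begin{equation*}
\int_{0}^{1}\|u^{s}_{\epsilon}-u\|_{L^{1}(A)}\,ds\leq2\|g_{r}-1_{E}\|_{L^{1}(A)}+2M\epsilon|A| .
\end{equation*}
For $k\in\mathbb N$, define
\begin{equation*}
\beta_{\epsilon}(k)=\inf\left\{\F^{\omega}_{\epsilon}(\tilde u;A)+k\|\tilde u-u\|_{L^{1}(A)}\mid\tilde u\in H^{1}(A;I)\right\}.
\end{equation*}
Using $u^{s}_{\epsilon}$ as a competitor and averaging over $s\in(0,1)$, we obtain
\begin{equation*}
\limsup_{\epsilon\to0^{+}}\beta_{\epsilon}(k)\leq\int_{A}\tilde\varphi(Dg_{r})\,dx+\gamma+2k\|g_{r}-1_{E}\|_{L^{1}(A)} .
\end{equation*}
Now let $\gamma,r\to0^{+}$. By \eqref{E: smooth}, $\limsup_{\epsilon\to0^{+}}\beta_{\epsilon}(k)\leq\mathscr E(u;A)$ for every $k$. Hence there is a strictly decreasing sequence $\epsilon_{k}\to0$ such that, for each $\epsilon\in(\epsilon_{k+1},\epsilon_{k}]$, some $u_{\epsilon}\in H^{1}(A;I)$ satisfies
\begin{equation*}
\F^{\omega}_{\epsilon}(u_{\epsilon};A)+k\|u_{\epsilon}-u\|_{L^{1}(A)}\leq\mathscr E(u;A)+\frac1k .
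\end{equation*}
This family, defined arbitrarily for $\epsilon>\epsilon_{1}$, proves (iii).
\end{proof}

\appendix

\section{The Ergodic Theorem}\label{A: ergodic}

The first assertion below is the additive ergodic theorem of Birkhoff and Wiener, in the form given in \cite[Theorem 7.2]{JKO}. We check the second, which is what makes $\hat\Omega$ invariant.

\begin{theorem}\label{T: ergodic}
If $f\in L^{2}(\Omega)$, then almost every $\omega$ is typical for $f$. Moreover, some event in $\Sigma$ of probability one consists of typical points.
\end{theorem}

\begin{proof}
For $B\in\mathscr B$, let $B^{*}=\{\omega\mid\tau_{y}\omega\in B\text{ for almost every }y\}$. By Fubini's theorem, $B^{*}\in\Sigma$. If $B$ is invariant up to null sets under each $\tau_{y}$, then Fubini's theorem also shows that $B^{*}$ differs from $B$ by a null set. In particular, our definition of ergodicity agrees with the one phrased in terms of almost invariant sets, and the cited theorem applies.

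Let $B$ be an event of probability one consisting of typical points, so that $\mathbb P(B^{*})=1$. If $\omega\in B^{*}$, then $\omega'=\tau_{y}\omega\in B$ for some $y$. For compactly supported $\eta\in L^{2}(\R^{d})$,
\begin{equation*}
\int_{\R^{d}}\eta(x)f(\tau_{x/\epsilon}\omega)\,dx=\int_{\R^{d}}\eta(x+\epsilon y)f(\tau_{x/\epsilon}\omega')\,dx\longrightarrow\E f\int_{\R^{d}}\eta\,dx ,
\end{equation*}
because $\eta(\cdot+\epsilon y)\to\eta$ strongly in $L^{2}$. Thus every point of $B^{*}$ is typical.
\end{proof}

\end{document}
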